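\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\spd}{\mathrm{sp}}

\title{Counting triangulations by the parity of their cubic differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triangulation of a closed surface with two-coloured faces determines a cubic differential. When all its zeros and poles have even order, it also determines a spin structure. We prove that the generating series of even triangulations and of odd triangulations with prescribed irregular vertices are quasimodular forms for $\Gamma_1(6)$. This extends the theorem of A.~Eskin, A.~Okounkov and R.~Pandharipande on spin components from abelian to cubic differentials, and gives an algorithm for the corresponding Masur--Veech volumes. The proof rests on a factorization of the terms of the spin Frobenius formula, in which dimensions of symplectic groups appear at the fractional rank $-2/3$.
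\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tiled surfaces are the lattice points of moduli spaces of flat surfaces, and their asymptotic number gives the Masur--Veech volumes of these spaces. A tiled surface is also a branched cover of a torus or of a flat orbifold, so the count can be written in terms of characters of symmetric groups. In this way A.~Eskin and A.~Okounkov proved that the generating series are quasimodular forms for abelian differentials \cite{EO1} and for quadratic differentials \cite{EO2}. P.~Engel \cite{En} did the same for cubic, quartic and sextic differentials.

These series count a whole stratum at once, but strata are often disconnected. If $k$ is odd, a $k$-differential whose zeros and poles have even order carries a spin structure. Its parity is locally constant in families (\cite{At}, \cite{Mu}), and it is the basic invariant in the study of connected components (\cite{KZ}, \cite{CG}). Among the orders $k=1,2,3,4,6$ that come from tilings, this concerns $k=1$ and $k=3$. For $k=1$, Eskin, Okounkov and R.~Pandharipande \cite{EOP} proved that the even and the odd surfaces have quasimodular generating series separately. The resulting volumes were studied in \cite{CMSZ}. For odd $k>1$, the even and odd loci have been studied through intersection theory, see for instance \cite{CSS}. To our knowledge, their quasimodularity for $k=3$ has remained open. We prove it here.

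A \emph{bicoloured triangulation} $T$ is a connected closed oriented surface glued from white and black triangles, so that every edge separates the two colours. Let $k(T)$ be the number of white triangles. Such a $T$ is the same thing as a connected cover $f\colon C\to\PP^1$ of degree $3k(T)$, unramified outside $\{0,1,\infty\}$, whose ramification indices over $0$ and $1$ all equal $3$. These two fibres are the centres of the white and of the black triangles. A vertex of valence $2m$ is a point of index $m$ over $\infty$. The cubic differential
\[\xi=f^*\left(\frac{dz^3}{z^2(z-1)^2}\right)\]
has order $m-3$ at such a vertex, and no other zeros or poles. The \emph{type} of $T$ is the partition $\mu$ formed by the indices $m\neq3$ over $\infty$. Its size is a multiple of $3$. If all parts of $\mu$ are odd, then
\begin{equation}\label{eq:spin}
\mathcal{L}=K_C^{-1}\otimes\mcO\left(\tfrac12\operatorname{div}\xi\right)\simeq f^*\mcO(-1)\otimes\mcO\left(\tfrac12R_f\right)
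\end{equation}
is a square root of $K_C$, where $R_f$ is the ramification divisor. We call $T$ even or odd according to the parity of $h^0(C,\mathcal{L})$. Put
\[N^+_\mu(q)=\sum_{T\text{ even}}\frac{q^{k(T)}}{|\operatorname{Aut}T|},\qquad N^-_\mu(q)=\sum_{T\text{ odd}}\frac{q^{k(T)}}{|\operatorname{Aut}T|},\]
where $T$ runs over the bicoloured triangulations of type $\mu$. Throughout, $q=e^{2\pi i\tau}$, and quasimodular forms may have mixed weight.

\begin{thm}\label{main}
Let $\mu$ be a non-empty partition of a multiple of $3$ into odd parts different from $3$. Then $N^+_\mu$ and $N^-_\mu$ are quasimodular forms for $\Gamma_1(6)$. Their difference has weight at most $2|\mu|/3$.
\end{thm}

By the weight bound, the difference is determined by finitely many coefficients, and each of them is an explicit finite sum. The sum $N^+_\mu+N^-_\mu$ is computed in \cite{En}. Hence both series can be found in finite time, and so can their behaviour at $q=1$.

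\begin{coro}\label{asymptotics}
For $\mu$ as above, there are polynomials $F^\pm_\mu$ with coefficients in $\Q[\sqrt3\,\pi]$ and a constant $c>0$ such that
\[N^\pm_\mu(e^{-t})=F^\pm_\mu(1/t)+O(e^{-c/t})\qquad\text{as }t\to0^+.\]
\end{coro}

In \cite{En}, the volume of a stratum is read off from this expansion for $N^+_\mu+N^-_\mu$. The same procedure applied to $N^\pm_\mu$ gives the volumes of its even and odd parts. We do not separate components of the same parity, such as the hyperelliptic ones, and we do not claim that the level or the weight bound is optimal.

Our starting point is the version of the Frobenius formula that counts covers with the sign of their spin structure (\cite{EOP}, \cite{Gu}). It expresses $N^+_\mu-N^-_\mu$ through averages over strict partitions, with respect to a signed weight $w$ defined in Section \ref{sec:formula}. In \cite{EO2} and \cite{En}, the analogous weight is a diagonal matrix entry of a vertex operator, and the averages are traces. For $w$ we find a different structure, which involves off-diagonal entries.

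The weight $w$ is supported on the strict partitions whose parts are of the form
\begin{equation}\label{eq:admissible}
3a_1>\dots>3a_l,\qquad 3b_1+1>\dots>3b_r+1,\qquad 3c_1+2>\dots>3c_r+2,
\end{equation}
with the same $r$ in the last two lists. Call them \emph{admissible}. To such a $\lambda$ we attach two ordinary partitions, given in Frobenius notation by
\[\sigma=(a_1,\dots,a_l\mid a_1-1,\dots,a_l-1),\qquad \rho=(b_1,\dots,b_r\mid c_1,\dots,c_r).\]
Note that $|\lambda|/3=|\sigma|/2+|\rho|$. For a symmetric function $F$, let $F[m]$ be its value when every power sum is set equal to $m$. Let $\spd_\rho(N)$ be the polynomial whose value at $N=2n$, for large $n$, is the dimension of the irreducible representation of $\mathrm{Sp}_{2n}$ with highest weight $\rho$.

\begin{thm}\label{factorization}
For every admissible $\lambda$,
\[w(\lambda)=(-1)^{|\sigma|/2}\;\spd_\rho\left(-\tfrac43\right)\sum_\nu s_{\sigma/\nu}\left[-\tfrac13\right]s_{\rho/\nu}\left[\tfrac13\right],\]
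where $\nu$ runs over all partitions.
\end{thm}

Two identities of Littlewood then perform the sums over $\sigma$ and $\rho$. The averages become constant terms of explicit products of theta functions (Theorem \ref{npoint}), and their quasimodularity follows by taking residues.

Several of our tools have earlier counterparts. The use of vertex operators and theta functions follows \cite{EO2} and \cite{En}, and Lemma \ref{schur-ratio} is a form of a result in \cite{En}. Factorizations of Schur $Q$-functions like the one in Section \ref{sec:proof-factorization} are discussed in \cite{MMNO}. The sum over $\nu$ above is a matrix entry of the operator studied by E.~Carlsson and Okounkov \cite{CO}. Correlators between two boundary states appear in the free boundary Schur process \cite{BBNV}. Lemma \ref{integration} is a variant of results on constant terms in \cite{OPi} and \cite{GM}.

Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:formula} we prove Theorem \ref{factorization} and show that the irregular vertices contribute a polynomial factor. Section \ref{sec:correlation} computes the averages. Theorem \ref{main} and Corollary \ref{asymptotics} are deduced in Section \ref{sec:series}, which ends with an example.

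\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions}

Our reference is \cite{Mac}. We regard symmetric functions in $x_1,x_2,\dots$ as polynomials in the power sums $p_n$. The Hall product $(\,,\,)$ makes the Schur functions orthonormal, and the adjoint of $p_n$ is $n\partial_n$, where $\partial_n=\partial/\partial p_n$. For a hook,
\begin{equation}\label{eq:hook}
s_{(b|c)}[m]=\frac{\prod_{j=-c}^{b}(m+j)}{b!\,c!\,(b+c+1)}.
\end{equation}
We write $(m)_j=m(m+1)\cdots(m+j-1)$. We need Littlewood's identities
\begin{align}
\sum_\sigma(-1)^{|\sigma|/2}s_\sigma&=\prod_{i\le j}(1-x_ix_j),\label{eq:littlewood1}\\
\sum_\rho\spd_\rho(N)\,s_\rho&=\prod_{i<j}(1-x_ix_j)\prod_i(1-x_i)^{-N}.\label{eq:littlewood2}
\end{align}
In the first, $\sigma$ runs over the partitions of the form $(a_1,\dots,a_l\mid a_1-1,\dots,a_l-1)$; see \cite[I.5, Example 9]{Mac}. The second is the symplectic Cauchy identity \cite{KT} evaluated at the identity of $\mathrm{Sp}_{2n}$. It holds for every $N$ because its coefficients are polynomials in $N$.

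Define the vertex operators
\[Y_e(z)=\exp\Big(e\sum_{n\ge1}\frac{z^np_n}{n}\Big)\exp\Big(-e\sum_{n\ge1}z^{-n}\partial_n\Big).\]
Colons denote normal ordering, in which all the $\partial_n$ are moved to the right. Then
\begin{equation}\label{eq:contraction}
Y_{e_1}(z_1)\cdots Y_{e_m}(z_m)=\prod_{i<j}(1-z_j/z_i)^{e_ie_j}\;{:}Y_{e_1}(z_1)\cdots Y_{e_m}(z_m){:}\,.
\end{equation}
For a partition $\nu$, consider the Laurent series in $s$
\[\mcE_s(\nu)=\frac1{e^{s/2}-e^{-s/2}}+\sum_{i\ge1}\Big(e^{s(\nu_i-i+1/2)}-e^{s(-i+1/2)}\Big),\]
and let $P_j(\nu)$ be the coefficient of $s^j$, for $j\ge1$. Put $W(z,s)={:}Y_1(ze^{s/2})Y_{-1}(ze^{-s/2}){:}$. The boson--fermion correspondence (see \cite[Chapter 14]{Kac} and \cite[Section 2]{OP}) gives
\begin{equation}\label{eq:zero-mode}
[z^0]\,W(z,s)\,s_\nu=(e^{s/2}-e^{-s/2})\,\mcE_s(\nu)\,s_\nu.
\end{equation}

\subsection{Schur $Q$-functions and spin Hurwitz numbers}

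Define $Q_j$ and $Q_{(j,j')}$ by
\[\sum_{j\ge0}Q_ju^j=\exp\Big(2\sum_{n\text{ odd}}\frac{p_nu^n}n\Big),\qquad Q_{(j,j')}=Q_jQ_{j'}+2\sum_{i=1}^{j'}(-1)^iQ_{j+i}Q_{j'-i}.\]
One has $Q_{(j,j')}=-Q_{(j',j)}$ for $j+j'>0$. For a strict partition $\lambda$, the function $Q_\lambda$ is the Pfaffian of the $Q_{(\lambda_i,\lambda_j)}$, where a part $0$ is appended if $\ell(\lambda)$ is odd. Write
\[Q_\lambda=\sum_\nu2^{\ell(\nu)}X_\lambda(\nu)\,p_\nu,\]
the sum being over the partitions $\nu$ of $|\lambda|$ into odd parts. Up to standard factors, the $X_\lambda(\nu)$ are the spin characters of the symmetric group. By \cite[III.8 and its examples]{Mac},
\begin{gather}
X_\lambda(1^{|\lambda|})=\prod_i\frac1{\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j},\label{eq:dimension}\\
Q_\lambda^2=2^{\ell(\lambda)}\,s_{D(\lambda)}(2p_1,0,2p_3,0,\dots),\label{eq:doubling}
\end{gather}
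where $D(\lambda)=(\lambda_1,\lambda_2,\dots\mid\lambda_1-1,\lambda_2-1,\dots)$ and the arguments of $s_{D(\lambda)}$ are its power sums.

Let $\nu^0,\nu^1,\nu^\infty$ be partitions of $d$ into odd parts. Consider the possibly disconnected covers $f$ of $\PP^1$ with these profiles over $0,1,\infty$ and no other ramification. Let $H(\nu^0,\nu^1,\nu^\infty)$ be the sum of $(-1)^{h^0(\mathcal{L})}/|\operatorname{Aut}f|$ over them, where $\mathcal{L}$ is the right-hand side of \eqref{eq:spin}.

\begin{thm}[S.~Gunningham \cite{Gu}; see also \cite{Le}]\label{gunningham}
With this notation,
\[H(\nu^0,\nu^1,\nu^\infty)=2^{(\ell(\nu^0)+\ell(\nu^1)+\ell(\nu^\infty)-d)/2}\sum_\lambda2^{-\ell(\lambda)}\frac{X_\lambda(\nu^0)X_\lambda(\nu^1)X_\lambda(\nu^\infty)}{X_\lambda(1^d)},\]
where $\lambda$ runs over the strict partitions of $d$.
\end{thm}

\subsection{Quasimodular forms and theta functions}\label{sec:theta}

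A quasimodular form for a congruence subgroup is a polynomial in the Eisenstein series $E_2$ whose coefficients are sums of holomorphic modular forms for that subgroup. These functions form a ring graded by weight \cite{Za}.

\begin{thm}[P.~Engel \cite{En}]\label{engel}
For $\mu$ as in Theorem \ref{main}, $N^+_\mu+N^-_\mu$ is a quasimodular form for $\Gamma_1(3)$.
\end{thm}

We work on the elliptic curve $\C/(\Z+3\tau\Z)$. Put
\[(z)_\infty=\prod_{m\ge0}(1-q^{3m}z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n(1-q^{3n})}\Big),\qquad\theta(z)=(z)_\infty(q^3/z)_\infty,\]
and
\[\vartheta(s)=-\frac{e^{-s/2}\,\theta(e^s)}{(q^3)_\infty^2},\qquad\mcZ(u)=\frac{\vartheta'}{\vartheta}(2\pi iu),\qquad\mathsf{D}=\frac1{2\pi i}\frac{d}{du}.\]
Then $\mathsf{D}\log\theta(e^{2\pi iu})=\mcZ(u)+\frac12$. The function $\mcZ$ is odd, has period $1$, and satisfies $\mcZ(u+3\tau)=\mcZ(u)-1$. From $\theta(z^2)=\theta(z)\theta(-z)\theta(q^{3/2}z)\theta(-q^{3/2}z)$ we get
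\begin{equation}\label{eq:duplication}
2\mcZ(2u)=\mcZ(u)+\mcZ\big(u+\tfrac12\big)+\mcZ\big(u+\tfrac{3\tau}2\big)+\mcZ\big(u+\tfrac{1+3\tau}2\big)+1.
\end{equation}

Let $\Theta=\frac12(\Z+\tau\Z)$. We regard its elements as functions of $\tau$. The group $\Gamma=\Gamma_1(6)\cap\Gamma(2)$ preserves the sublattice $\Z+3\tau\Z$ and fixes each point of $\Theta/(\Z+3\tau\Z)$. Let $\QM$ be the ring of quasimodular forms for $\Gamma$. For $t\in\Theta$ and $k\ge1$,
\begin{equation}\label{eq:laurent}
[s^j]\,(\mathsf{D}^{k-1}\mcZ)\Big(t+\frac{s}{2\pi i}\Big)\quad\text{lies in $\QM$ and has weight at most $k+j$.}
\end{equation}
Indeed, up to constants and multiples of $E_2(3\tau)$, these coefficients are the classical Eisenstein series attached to the torsion point $t$; see \cite[Chapter 4]{DS}.

\section{A formula for the spin weight}\label{sec:formula}

\subsection{The weight and the observables}

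For a strict partition $\lambda$ of $3k$, define
\[w(\lambda)=2^{-\ell(\lambda)}\frac{X_\lambda(3^k)^3}{X_\lambda(1^{3k})}.\]
We will see in the next subsection that $X_\lambda(3^k)\ne0$ exactly when $\lambda$ is admissible. For such a $\lambda$, and $\mu$ as in Theorem \ref{main} or empty, put
\[g_\mu(\lambda)=\frac{X_\lambda(\mu\cup3^{k-|\mu|/3})}{X_\lambda(3^k)},\]
with $g_\mu(\lambda)=0$ if $|\mu|>3k$. By Theorem \ref{gunningham},
\begin{equation}\label{eq:Zmu}
Z_\mu(q):=\sum_kH(3^k,3^k,\mu\cup3^{k-|\mu|/3})\,q^k=2^{(\ell(\mu)-|\mu|/3)/2}\sum_{\lambda\text{ admissible}}w(\lambda)\,g_\mu(\lambda)\,q^{|\lambda|/3}.
\end{equation}
Theorem \ref{factorization} describes $w$. The following proposition describes $g_\mu$.

\begin{prop}\label{polynomiality}
The function $g_\mu(\lambda)$ is a polynomial in the $P_j(\sigma)$ and $P_j(\rho)$. Its degree is at most $|\mu|/3$ when $P_j$ is given degree $j$.
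\end{prop}

\subsection{Proof of Theorem \ref{factorization}}\label{sec:proof-factorization}

Put $V=Y_{-1/3}(1)$ and
\[V_{\sigma\rho}=(s_\sigma,Vs_\rho)=\sum_\nu s_{\sigma/\nu}\left[-\tfrac13\right]s_{\rho/\nu}\left[\tfrac13\right].\]
We will write both sides of the theorem as products over small pieces of $\lambda$ and over pairs of pieces.

The \emph{blocks} of an admissible partition \eqref{eq:admissible} are the singletons $\{3a_i\}$ and the pairs $\{3b_i+1,3c_i+2\}$. Each block is itself admissible. We say that a function $F$ on admissible partitions \emph{factors with interaction $I$} if
\[F(\lambda)=\prod_\delta F(\delta)\prod_{\{\delta,\delta'\}}I(\delta,\delta'),\]
where the products run over the blocks of $\lambda$ and over the pairs of distinct blocks. We label a singleton by $a$, and a pair by $\beta=b+\frac13$ and $\gamma=c+\frac23$. Two singletons $a>a'$, a singleton and a pair, and two pairs give rise respectively to
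\[A=\frac{a-a'}{a+a'},\qquad M=\frac{(\beta-a)(\gamma-a)}{(\beta+a)(\gamma+a)},\qquad C=\frac{(\beta-\beta')(\gamma-\gamma')}{(\beta+\gamma')(\gamma+\beta')},\quad\tilde C=\frac{(\beta+\beta')(\gamma+\gamma')}{(\beta-\gamma')(\gamma-\beta')}.\]
We record an interaction as the triple of its values in these three cases.

In this subsection we list the parts of $\lambda$ in the order $3b_1+1,3c_1+2,\dots,3b_r+1,3c_r+2,3a_1,\dots,3a_l$ when forming the Pfaffian $Q_\lambda$. This multiplies all the $X_\lambda(\nu)$ by one sign. It does not change $w(\lambda)$, and \eqref{eq:dimension} remains valid.

\begin{lemma}\label{w-factors}
The number $X_\lambda(3^k)$ is non-zero exactly when $\lambda$ is admissible. The weight $w$ factors with interaction $(A^2,M^{-1},C^2\tilde C)$. Its values on blocks are
\[w(\{3a\})=\frac{(\frac13)_a(\frac23)_a}{2\,a!^2},\qquad w(\{3b+1,3c+2\})=\frac4{27}\,\frac{(\frac23)_b(\frac43)_b(\frac43)_c(\frac53)_c}{b!^2\,c!^2\,(\beta+\gamma)^2(\beta-\gamma)}.\]
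\end{lemma}

\begin{proof}
Set $p_3=\frac32$ and all other $p_n$ equal to $0$. Then $\sum Q_ju^j=e^{u^3}$ and $Q_\lambda=3^kX_\lambda(3^k)$. The entry $Q_{(j,j')}$ vanishes unless $3$ divides $j+j'$. Hence the Pfaffian vanishes unless $\lambda$ is admissible, and in that case it is a product of two factors.

The first comes from the multiples of $3$. It is the value of $Q_{(a_1,\dots,a_l)}$ for $\sum Q_ju^j=e^u$, which by \eqref{eq:dimension} is $\prod_i\frac1{a_i!}\prod_{i<j}\frac{a_i-a_j}{a_i+a_j}$. The second is the determinant of the entries
\[Q_{(3b+1,3c+2)}=2\sum_{j=0}^c\frac{(-1)^j}{(b+1+j)!\,(c-j)!}=\frac2{b!\,c!\,(\beta+\gamma)},\]
which is a Cauchy determinant. So $X_\lambda(3^k)$ is non-zero and factors with interaction $(A,1,C)$. By \eqref{eq:dimension}, $X_\lambda(1^{3k})$ factors with interaction $(A,M,C/\tilde C)$. This gives the interaction of $w$. On blocks we obtain
\[w(\{3a\})=\frac{(3a)!}{2\cdot27^a\,a!^3},\qquad w(\{3b+1,3c+2\})=\frac{2\,(3b+1)!\,(3c+2)!}{27^{b+c+1}\,b!^3\,c!^3\,(\beta+\gamma)^2(\beta-\gamma)}.\]
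It remains to substitute
\[(3a)!=27^aa!\,(\tfrac13)_a(\tfrac23)_a,\qquad(3b+1)!=27^bb!\,(\tfrac23)_b(\tfrac43)_b,\qquad(3c+2)!=2\cdot27^cc!\,(\tfrac43)_c(\tfrac53)_c.\qedhere\]
\end{proof}

For the other side we use two elementary remarks. First, let $\nu=(b_1,\dots,b_r\mid c_1,\dots,c_r)$ and $n\ge\ell(\nu)$. In the sequence $(-1,\dots,-n)$, replace each $-c_i-1$ by $b_i$. The result is a permutation of $(\nu_i-i)_{i\le n}$ of sign $\prod_i(-1)^{c_i}$. To see this, move $b_r,\dots,b_1$ to the front one after the other; $b_i$ passes $c_i$ entries.

Second, consider a product $\prod_i\psi_i(l_i)\prod_{i<j}\phi_{ij}(l_i,l_j)$, and replace several of its arguments, assuming that no factor vanishes. The product changes by the product of the changes caused by each replacement alone, multiplied by
\begin{equation}\label{eq:replacement}
\frac{\phi(u,u')\,\phi(v,v')}{\phi(u,v')\,\phi(v,u')}
\end{equation}
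for each pair of replacements $v\to u$ and $v'\to u'$. Here $\phi$ is the factor linking their two positions.

\begin{lemma}\label{V-factors}
The function $\lambda\mapsto V_{\sigma\rho}$ factors with interaction $(A^2,M^{-1},C)$.
\end{lemma}

\begin{proof}
Let $m=-\frac13$ and let $n$ be large. The Jacobi--Trudi and Cauchy--Binet formulas give
\[V_{\sigma\rho}=\det\big(K(\sigma_i-i+n,\rho_j-j+n)\big)_{i,j\le n},\qquad\text{where}\quad\sum_{i,j\ge0}K(i,j)\,x^iy^j=\frac{(1-x)^{-m}(1-y)^m}{1-xy}.\]
Applying $x\partial_x-y\partial_y+m$ to the last function gives $m(1-x)^{-m-1}(1-y)^{m-1}$. Therefore
\[K(i,j)=\frac{m}{i-j+m}\,\frac{(1+m)_i}{i!}\,\frac{(1-m)_j}{j!}.\]
Put $l_i=\sigma_i-i$ and $l'_j=\rho_j-j+\frac13$. By Cauchy's formula, $V_{\sigma\rho}$ is a product of non-zero functions of the individual $l_i$ and $l'_j$, multiplied by
\[\frac{\prod_{i<j}(l_i-l_j)(l'_j-l'_i)}{\prod_{i,j}(l_i-l'_j)}.\]
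It equals $1$ for $\lambda=\emptyset$. A singleton makes the replacement $-a\to a$ among the $l_i$, and a pair makes the replacement $-\gamma\to\beta$ among the $l'_j$. The reordering sign is a product over blocks by the first remark. In the three cases, \eqref{eq:replacement} equals $A^2$, $M^{-1}$ and $C$.
\end{proof}

\begin{lemma}\label{sp-factors}
The function $\lambda\mapsto\spd_\rho(-\frac43)$ factors with interaction $(1,1,C\tilde C)$. Moreover,
\[\spd_{(b|c)}\left(-\tfrac43\right)=(-1)^c\,\frac{2\gamma}3\,\frac{(\frac23)_b(\frac43)_c}{b!\,c!\,(\beta+\gamma)(\beta-\gamma)}.\]
\end{lemma}

\begin{proof}
Let $n$ be large and $l_i=\rho_i-i+n+1$. By Weyl's dimension formula, $\spd_\rho(2n)$ is $\prod_il_i\prod_{i<j}(l_i^2-l_j^2)$ divided by its value for $\rho=\emptyset$. A pair makes the replacement $v=n-c\to u=n+1+b$. Thus $\spd_\rho(2n)$ factors, and two pairs have interaction
\[\frac{(u^2-u'^2)(v^2-v'^2)}{(u^2-v'^2)(v^2-u'^2)}.\]
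For a single hook the same formula gives
\[\spd_{(b|c)}(2n)=\frac{2v\prod_{j=-c}^b(2n+1+j)}{b!\,c!\,(u^2-v^2)}.\]
For fixed $\rho$ these are identities between rational functions of $n$. At $n=-\frac23$ we have $u=\beta$ and $v=-\gamma$, and no denominator vanishes. This gives both claims.
\end{proof}

By the three lemmas, $w(\lambda)$ and $(-1)^{|\sigma|/2}V_{\sigma\rho}\,\spd_\rho(-\frac43)$ factor with the same interaction. So it is enough to compare them on blocks. For a singleton, $\rho$ is empty and \eqref{eq:hook} gives
\[(-1)^a\,s_{(a|a-1)}\left[-\tfrac13\right]=\frac{(\frac13)_a(\frac23)_a}{2\,a!^2}=w(\{3a\}).\]
For a pair, $\sigma$ is empty and
\[s_{(b|c)}\left[\tfrac13\right]=\frac{(-1)^c}3\,\frac{(\frac43)_b(\frac23)_c}{b!\,c!\,(\beta+\gamma)}.\]
Multiply this by $\spd_{(b|c)}(-\frac43)$ and use $\gamma\,(\frac23)_c=\frac23(\frac53)_c$. The result is $w(\{3b+1,3c+2\})$. This proves Theorem \ref{factorization}.\qed

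\subsection{Proof of Proposition \ref{polynomiality}}

Call a partition $\nu$ \emph{balanced} if, for $3m\ge\ell(\nu)$, each residue class modulo $3$ contains $m$ of the numbers $\nu_i-i$ with $i\le3m$. For $r\in\Z/3\Z$ and $j\ge1$, put
\[P_{j,r}(\nu)=\sum_{\substack{i\le3m\\\nu_i-i\equiv r}}(\nu_i-i)^j-\sum_{\substack{i\le3m\\-i\equiv r}}(-i)^j.\]
Neither definition depends on $m$. We give $P_{j,r}$ degree $j$.

\begin{lemma}\label{schur-ratio}
Let $\nu$ be balanced. Set $p_3=3$ and regard $s_\nu$ as a polynomial in the other $p_n$. Its constant term $s_\nu^\circ$ is non-zero, and
\[s_\nu/s_\nu^\circ=\sum_\eta G_\eta(\nu)\,p_\eta,\]
where $\eta$ runs over the partitions of multiples of $3$ with no part equal to $3$. Each $G_\eta$ is a polynomial of degree at most $|\eta|/3$ in the $P_{j,r}$.
\end{lemma}

\begin{proof}
Take $n=3m\ge\ell(\nu)$ and write $\nu_i-i+n=3y_i+r_i$ with $0\le r_i\le2$. Up to sign, $s_\nu$ is the determinant of the $h_{3y_i+r_i-j}$, with $1\le i\le n$ and $0\le j<n$. Let $\sum_b\tilde h_bu^b=\exp(\sum_{k\ne3}p_ku^k/k)$. For all $y\ge0$,
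\[y!\,h_{3y+r-j}=\sum_b\tilde h_b\;y(y-1)\cdots(y-c+1),\qquad c=\frac{j+b-r}3,\]
where the sum is over the $b\ge0$ for which $c$ is an integer. Note that then $c\ge0$.

Order the rows according to $r_i$, which splits the $y_i$ into three groups of $m$ variables, and multiply the $i$-th row by $y_i!$. The coefficient of $p_\eta$ in the determinant becomes a polynomial in the $y_i$, antisymmetric in each group. Its degree is at most
\[\frac13\left(\binom{3m}2-3m+|\eta|\right)=3\binom m2+\frac{|\eta|}3.\]
For $\eta=\emptyset$ it is, up to sign, the product of the three Vandermonde determinants, which is non-zero. Hence $G_\eta$ is a polynomial of degree at most $|\eta|/3$ in the $y_i$, symmetric in each group. It is therefore a polynomial of degree at most $|\eta|/3$ in the $P_{j,r}$.

For $m\ge|\eta|/3$, the functions $P_{j,r}$ with $j\le|\eta|/3$ are algebraically independent on the balanced partitions of length at most $3m$. So this polynomial is the same for all large $m$.
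\end{proof}

Let $\lambda$ be admissible. The set $\{D(\lambda)_i-i\}$ is obtained from the negative integers by replacing each $-\lambda_i$ by $\lambda_i$. Thus $D(\lambda)$ is balanced, and
\begin{align*}
P_{j,0}(D(\lambda))&=3^j\sum_i\big((\sigma_i-i)^j-(-i)^j\big),\\
P_{j,1}(D(\lambda))&=(-1)^{j+1}P_{j,2}(D(\lambda))=\sum_i\big((3(\rho_i-i)+1)^j-(1-3i)^j\big).
\end{align*}
These are affine combinations of the $P_{j'}(\sigma)$ and $P_{j'}(\rho)$ with $j'\le j$. Now set $p_3=\frac32$ in \eqref{eq:doubling} and divide each side by its constant term. We obtain
\[\Big(\sum_\mu2^{\ell(\mu)}3^{-|\mu|/3}g_\mu(\lambda)\,p_\mu\Big)^2=\sum_\mu2^{\ell(\mu)}G_\mu(D(\lambda))\,p_\mu,\]
where both sums run over the partitions of multiples of $3$ into odd parts different from $3$. Take the square root with constant term $1$. It shows that $g_\mu(\lambda)$ is a fixed linear combination of the products $\prod_iG_{\mu^i}(D(\lambda))$ with $\bigcup_i\mu^i=\mu$. The proposition follows from Lemma \ref{schur-ratio}.\qed

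\section{Correlation functions}\label{sec:correlation}

\subsection{Setup}

For a function $F$ on admissible partitions, put
\[\langle F\rangle=\frac1{Z_\emptyset(q)}\sum_\lambda w(\lambda)\,F(\lambda)\,q^{|\lambda|/3}.\]
The aim of this section is the following.

\begin{thm}\label{averages}
For $0\le m\le n$ and $j_1,\dots,j_n\ge1$, the series
\[\big\langle P_{j_1}(\sigma)\cdots P_{j_m}(\sigma)\,P_{j_{m+1}}(\rho)\cdots P_{j_n}(\rho)\big\rangle\]
is a quasimodular form for $\Gamma_1(6)$ of weight at most $\sum_i(j_i+1)$.
\end{thm}

As $\lambda$ runs over the admissible partitions, $\sigma$ and $\rho$ run independently over the partitions in \eqref{eq:littlewood1} and \eqref{eq:littlewood2}. Let $\epsilon_n$ be $1$ for even $n$ and $0$ for odd $n$. Written in power sums, these two identities give
\begin{align*}
L&:=\sum_\sigma(-q)^{|\sigma|/2}s_\sigma=\exp\sum_{n\ge1}\frac1n\Big(-\frac{q^n}2p_n^2+c_np_n\Big),&c_n&=-\epsilon_nq^{n/2},\\
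R&:=\sum_\rho q^{|\rho|}\spd_\rho\left(-\tfrac43\right)s_\rho=\exp\sum_{n\ge1}\frac1n\Big(-\frac{q^{2n}}2p_n^2+d_np_n\Big),&d_n&=\left(\epsilon_n-\tfrac43\right)q^n.
\end{align*}
By Theorem \ref{factorization}, $Z_\emptyset=(L,VR)$. Write $W_i=W(z_i,s_i)/(e^{s_i/2}-e^{-s_i/2})$. Then \eqref{eq:zero-mode} gives
\begin{equation}\label{eq:operator}
\Big\langle\prod_{i\le m}\mcE_{s_i}(\sigma)\prod_{i>m}\mcE_{s_i}(\rho)\Big\rangle=[z_1^0\cdots z_n^0]\;\frac{(L,\,W_1\cdots W_m\,V\,W_{m+1}\cdots W_n\,R)}{(L,VR)}.
\end{equation}

\subsection{A product of theta functions}

\begin{lemma}\label{gaussian}
As formal series in $q$ and the ratios $z_j/z_i$ with $i<j$,
\[\frac{(L,Y_{e_1}(z_1)\cdots Y_{e_k}(z_k)R)}{(L,R)}=\prod_i(q^3)_\infty^{e_i^2}\,\theta(qz_i^2)^{(e_i^2+e_i)/2}\,\theta(q^2z_i)^{-4e_i/3}\prod_{i<j}\big(\theta(z_j/z_i)\,\theta(qz_iz_j)\big)^{e_ie_j}.\]
\end{lemma}

\begin{proof}
We first treat the normally ordered product. Put $u_n=\sum_ie_iz_i^n$ and $v_n=-\sum_ie_iz_i^{-n}$. The operator replaces $p_n$ by $p_n+v_n$ in $R$ and, by adjunction, $p_n$ by $p_n+u_n$ in $L$. The Hall product is a product over $n$, with $(p_n^i,p_n^j)=\delta_{ij}\,j!\,n^j$. For each $n$ we can apply Mehler's formula
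\[\Big(e^{(-ap_n^2/2+cp_n)/n},\,e^{(-bp_n^2/2+dp_n)/n}\Big)=(1-ab)^{-1/2}\exp\frac{cd-bc^2/2-ad^2/2}{n(1-ab)}\]
with $a=q^n$ and $b=q^{2n}$. After division by $(L,R)$ we are left with
\[\exp\sum_{n\ge1}\frac{-\frac12q^nu_n^2-\frac12q^{2n}v_n^2+q^{3n}u_nv_n+u_n(c_n-q^nd_n)+v_n(d_n-q^{2n}c_n)}{n(1-q^{3n})}.\]
The terms in $u_n^2$ and $v_n^2$ give $\prod_{i,j}\theta(qz_iz_j)^{e_ie_j/2}$. The term in $u_nv_n$ gives $\prod_{i,j}(q^3z_i/z_j)_\infty^{e_ie_j}$. The linear terms with the coefficient $\frac43$ give $\prod_i\theta(q^2z_i)^{-4e_i/3}$. The other linear terms have $n=2l$, and they contribute
\[\exp\Big(-\sum_ie_i\sum_{l\ge1}\frac{(q^lz_i^{2l}+q^{2l}z_i^{-2l})(1+q^{3l})}{2l(1-q^{6l})}\Big)=\prod_i\theta(qz_i^2)^{e_i/2}.\]
Multiplying by the factor in \eqref{eq:contraction} finishes the proof.
\end{proof}

\begin{thm}\label{npoint}
Let $z_i^\pm=z_ie^{\pm s_i/2}$. Put
\[f_i(z)=\big(\theta(1/z)\,\theta(qz)\,\theta(q^2z)^4\big)^{-1/3}\ \text{ for }i\le m,\qquad f_i(z)=\big(\theta(z)\,\theta(qz)\,\theta(q^2z)^4\big)^{-1/3}\ \text{ for }i>m.\]
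Then the left-hand side of \eqref{eq:operator} is the constant term in $z_1,\dots,z_n$ of
\[\Phi=\prod_i\frac1{\vartheta(s_i)}\,\frac{\theta(qz_i^2e^{s_i})}{\theta(qz_i^2)}\,\frac{f_i(z_i^+)}{f_i(z_i^-)}\;\prod_{i<j}\ \prod_{\varepsilon,\varepsilon'=\pm}\Big(\theta\big(z_j^{\varepsilon'}/z_i^\varepsilon\big)\,\theta\big(qz_i^\varepsilon z_j^{\varepsilon'}\big)\Big)^{\varepsilon\varepsilon'}.\]
\end{thm}

\begin{proof}
Apply Lemma \ref{gaussian} to \eqref{eq:operator}, with $e=\pm1$ at the points $z_i^\pm$ and $e=-\frac13$ at the point $1$. Since $W(z_i,s_i)$ is normally ordered, the factor \eqref{eq:contraction} between $z_i^+$ and $z_i^-$ is omitted. The remaining factors attached to these two points that do not depend on $z_i$ are $(q^3)_\infty^2/\big((q^3e^{s_i})_\infty(q^3e^{-s_i})_\infty\big)$. Together with the denominator of $W_i$, they give $1/\vartheta(s_i)$. The factors attached only to the point $1$ cancel against $(L,VR)$. The other factors are those displayed.
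\end{proof}

\subsection{Proof of Theorem \ref{averages}}

Let $\mcR_n$ be the $\QM$-algebra of functions of $(u_1,\dots,u_n,\tau)$ generated by
\[(\mathsf{D}^{k-1}\mcZ)(u_i-t)\quad(t\in\Theta)\qquad\text{and}\qquad(\mathsf{D}^{k-1}\mcZ)(u_i\pm u_j)\quad(i>j),\]
for $k\ge1$. We give these generators weight $k$, and let $\mcR_n^{\le\omega}$ be the span of the products of total weight at most $\omega$. Thus $\mcR_0=\QM$. By \eqref{eq:duplication}, $(\mathsf{D}^{k-1}\mcZ)(2u_i)$ lies in $\mcR_n^{\le k}$.

Fix real numbers
\[-\tfrac32<h_1<\dots<h_m<-1<h_{m+1}<\dots<h_n<0\]
such that no $2h_i$, and no $h_i\pm h_j$ with $i\ne j$, is an integer. The elements of $\mcR_n$ have period $1$ in each $u_i$, and they are holomorphic near the set where $u_i\in h_i\tau+\R$ for all $i$.

\begin{lemma}\label{integration}
Let $F\in\mcR_n^{\le\omega}$. On the set where $u_i\in h_i\tau+\R$ for $i<n$, the integral $\int_{h_n\tau}^{h_n\tau+1}F\,du_n$ agrees with an element of $\mcR_{n-1}^{\le\omega}$.
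\end{lemma}

\begin{proof}
The generators with $k\ge2$ are invariant under $u_n\mapsto u_n+3\tau$, and so are the differences $\mcZ(u_n+v)-\mcZ(u_n)$. Hence $F=\sum_jF_j\,\mcZ(u_n)^j$, where $F_j\in\mcR_n^{\le\omega-j}$ is invariant. Choose polynomials $B_j$ of degree $j+1$ with $B_j(x)-B_j(x-1)=x^j$, and put
\[G=\sum_jF_j\,B_j(\mcZ(u_n))\in\mcR_n^{\le\omega+1}.\]
Then $F(u_n)=G(u_n)-G(u_n+3\tau)$. So the integral is $2\pi i$ times the sum of the residues of $G$, modulo $\Z$, in the strip between $h_n\tau+\R$ and $(h_n+3)\tau+\R$.

The possible poles are the points of $\Theta$ and the points $\pm u_j+3l\tau$ with $j<n$ and $l\in\Z$. They are distinct, and the ones that lie in the strip are determined by the $h_i$ alone. Let $p$ be one of them and substitute $u_n=p+s/(2\pi i)$. In a generator of weight $k$, the coefficient of $s^j$ lies in $\mcR_{n-1}^{\le k+j}$. If the argument of the generator at $s=0$ lies in $\Theta$, this is \eqref{eq:laurent}. Otherwise that argument is, up to sign and periods, of the form $u_i-t$, $u_i\pm u_{i'}$ or $2u_i$ with $i,i'<n$, and the claim follows from Taylor's formula. Therefore $2\pi i\operatorname{Res}_{u_n=p}G=[s^{-1}]\,G$ lies in $\mcR_{n-1}^{\le\omega}$.
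\end{proof}

Put $z_i=qe^{2\pi iu_i}$, and let $F$ be the coefficient of $s_1^{j_1}\cdots s_n^{j_n}$ in $\Phi$. The function $\Phi\prod_i\vartheta(s_i)$ equals $1$ at $s_1=\dots=s_n=0$. In its logarithm, the coefficient of a monomial of degree $k\ge1$ in the $s_i$ is a linear combination of a constant and of values of $\mathsf{D}^{k-1}\mcZ$ at $u_i-t$, $u_i\pm u_j$ and $2u_i$. So it lies in $\mcR_n^{\le k}$. By \eqref{eq:laurent} at $t=0$, the coefficient of $s^j$ in $1/\vartheta(s)$ has weight at most $j+1$. Hence $F\in\mcR_n^{\le\omega}$, where $\omega=\sum_i(j_i+1)$.

Let $u_i\in h_i\tau+\R$. At $s_1=\dots=s_n=0$, every argument of $\theta$ in $\Phi$ has absolute value strictly between $|q|^3$ and $1$. The series for $\log\theta$ and its derivatives converge absolutely in this annulus. So the formal constant term of $F$ is its integral over the segments from $h_i\tau$ to $h_i\tau+1$. By Theorem \ref{npoint} and $n$ applications of Lemma \ref{integration}, the average in Theorem \ref{averages} lies in $\QM$ and has weight at most $\omega$.

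Finally, the average is a power series in $q$, so it is invariant under $\tau\mapsto\tau+1$. This translation normalizes $\Gamma$, and together with $\Gamma$ it generates $\Gamma_1(6)$. A quasimodular form has a unique expression as a polynomial in $E_2$ with modular coefficients, and these decompose uniquely by weight. Hence all these modular forms are invariant under $\Gamma_1(6)$.\qed

\section{Even and odd triangulations}\label{sec:series}

\subsection{Proof of Theorem \ref{main}}

By \eqref{eq:Zmu}, $Z_\mu/Z_\emptyset$ is a constant multiple of $\langle g_\mu\rangle$. Proposition \ref{polynomiality} and Theorem \ref{averages} show that it is a quasimodular form for $\Gamma_1(6)$. Its weight is at most $2|\mu|/3$, since $j+1\le2j$ for $j\ge1$.

The number $h^0(\mathcal{L})$ is additive over the connected components of a cover. Introduce variables $t_1,t_5,t_7,\dots$ and put $t_\mu=\prod_it_{\mu_i}$. The exponential formula gives
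\[\sum_\mu\frac{Z_\mu}{Z_\emptyset}\,t_\mu=\exp\sum_{\mu\ne\emptyset}\big(N_\mu^+-N_\mu^-\big)\,t_\mu.\]
Taking logarithms, we find that $N_\mu^+-N_\mu^-$ is a linear combination of products $\prod_iZ_{\mu^i}/Z_\emptyset$ with $\bigcup_i\mu^i=\mu$. So it is quasimodular for $\Gamma_1(6)$, of weight at most $2|\mu|/3$. The sum $N_\mu^++N_\mu^-$ is quasimodular for $\Gamma_1(3)\supset\Gamma_1(6)$ by Theorem \ref{engel}. The theorem follows.\qed

\subsection{Proof of Corollary \ref{asymptotics}}

Each space of modular forms for $\Gamma_1(6)$ has a basis with rational $q$-expansions. By the $q$-expansion principle, the values of these forms at the cusp $0$ lie in $\Q(\sqrt{-3})$; see \cite[Section 12]{DI}. Since $N_\mu^\pm$ has rational coefficients, it is a polynomial over $\Q$ in such forms and in $E_2$. If $f$ is one of them and has weight $k$, then up to exponentially small terms
\[f(e^{-t})=\alpha\Big(\frac{2\pi i}t\Big)^k\quad\text{with }\alpha\in\Q(\sqrt{-3}),\qquad E_2(e^{-t})=\Big(\frac{2\pi i}t\Big)^2+\frac{12}t.\]
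This gives polynomials $F_\mu^\pm$ with coefficients in $\Q(\sqrt{-3})[2\pi i]$. These coefficients are real, so they lie in $\Q[\sqrt3\,\pi]$.\qed

\subsection{An example}

As a check on the signs and normalizations, take $\mu=(9)$ and $k=3$. These are the bicoloured triangulations of a surface of genus two with a single vertex. The strict partitions with $X_\lambda(9)\ne0$ and their characters are as follows.
\[\begin{array}{c|ccccc}
\lambda&(9)&(8,1)&(7,2)&(6,3)&(5,4)\\\hline
9!\,X_\lambda(1^9)&1&7&20&28&14\\
162\,X_\lambda(3^3)&1&-2&2&1&-4\\
9\,X_\lambda(9)&1&-2&2&-2&2
\end{array}\]
Theorem \ref{gunningham} gives $H(3^3,3^3,9)=\frac23$. The ordinary Frobenius formula gives $\frac83$ for the count without signs. Hence
\[N^+_{(9)}=\tfrac53\,q^3+O(q^4),\qquad N^-_{(9)}=q^3+O(q^4).\]
The second coefficient can be confirmed geometrically. If $x$ is the vertex, then $\mathcal{L}=K_C^{-1}(3x)$ has a section exactly when $x$ is a Weierstrass point, that is, when $\xi$ is the cube of an abelian differential. There are three torus covers of degree three with a single ramification point, of index three, and they have no automorphisms. Dividing by the three choices of a cube root of $\xi$ gives $1$.

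\begin{thebibliography}{MMNO}

\bibitem[At]{At} M.~F.~Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971).

\bibitem[BBNV]{BBNV} D.~Betea, J.~Bouttier, P.~Nejjar and M.~Vuleti\'c, \emph{The free boundary Schur process and applications I}, Ann. Henri Poincar\'e \textbf{19} (2018).

\bibitem[CO]{CO} E.~Carlsson and A.~Okounkov, \emph{Exts and vertex operators}, Duke Math. J. \textbf{161} (2012).

\bibitem[CG]{CG} D.~Chen and Q.~Gendron, \emph{Towards a classification of connected components of the strata of $k$-differentials}, Doc. Math. \textbf{27} (2022).

\bibitem[CMSZ]{CMSZ} D.~Chen, M.~M\"oller, A.~Sauvaget and D.~Zagier, \emph{Masur--Veech volumes and intersection theory on moduli spaces of Abelian differentials}, Invent. Math. \textbf{222} (2020).

\bibitem[CSS]{CSS} M.~Costantini, A.~Sauvaget and J.~Schmitt, \emph{Integrals of $\psi$-classes on twisted double ramification cycles and spaces of differentials}, preprint (2021).

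\bibitem[DI]{DI} F.~Diamond and J.~Im, \emph{Modular forms and modular curves}, in: Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17}, Amer. Math. Soc., 1995.

\bibitem[DS]{DS} F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Springer, 2005.

\bibitem[En]{En} P.~Engel, \emph{Hurwitz theory of elliptic orbifolds, I}, Geom. Topol. \textbf{25} (2021).

\bibitem[EO1]{EO1} A.~Eskin and A.~Okounkov, \emph{Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials}, Invent. Math. \textbf{145} (2001).

\bibitem[EO2]{EO2} A.~Eskin and A.~Okounkov, \emph{Pillowcases and quasimodular forms}, in: Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[EOP]{EOP} A.~Eskin, A.~Okounkov and R.~Pandharipande, \emph{The theta characteristic of a branched covering}, Adv. Math. \textbf{217} (2008).

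\bibitem[GM]{GM} E.~Goujard and M.~M\"oller, \emph{Pillowcase covers, counting Feynman-like graphs and quasimodular forms}, Algebr. Geom. Topol. \textbf{20} (2020).

\bibitem[Gu]{Gu} S.~Gunningham, \emph{Spin Hurwitz numbers and topological quantum field theory}, Geom. Topol. \textbf{20} (2016).

\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KT]{KT} K.~Koike and I.~Terada, \emph{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra \textbf{107} (1987).

\bibitem[KZ]{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003).

\bibitem[Le]{Le} J.~Lee, \emph{A note on Gunningham's formula}, Bull. Aust. Math. Soc. \textbf{98} (2018).

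\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MMNO]{MMNO} A.~Mironov, A.~Morozov, S.~Natanzon and A.~Orlov, \emph{Around spin Hurwitz numbers}, Lett. Math. Phys. \textbf{111} (2021).

\bibitem[Mu]{Mu} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971).

\bibitem[OPi]{OPi} G.~Oberdieck and A.~Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. \textbf{213} (2018).

\bibitem[OP]{OP} A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. (2) \textbf{163} (2006).

\bibitem[Za]{Za} D.~Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008.

\end{thebibliography}

\end{document}
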